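\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the delta method in large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delta method of Gao and Zhao carries a large deviation principle through a Hadamard differentiable map, and shows that the error of the first-order approximation is superexponentially small. We derive the whole theorem from one inclusion between sets. Applied to a point, the inclusion gives the lower bound. Applied to a level set of the rate function, it gives the upper bound. The proof needs no exponential tightness estimate, no product space and no previously known contraction principle. It covers nonmeasurable maps, nonseparable spaces, arbitrary domains and nonlinear tangential derivatives.
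\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60F10; secondary 62G20.

\noindent\textit{Key words and phrases.} Contraction principle, delta method, Hadamard differentiability, large deviations, moderate deviations.

\section{Introduction}

Let $X_n$ be an estimator of a parameter $\theta$, and let $r_n\to\infty$. When $r_n$ grows more slowly than the normalization in the central limit theorem, the rescaled error $r_n(X_n-\theta)$ tends to zero. A moderate deviation principle gives the exponential rate at which its tail probabilities decay. The quantity of interest is often a functional $\Phi(\theta)$, and one then wants the same information about $r_n(\Phi(X_n)-\Phi(\theta))$.

For weak convergence, the passage from $X_n$ to $\Phi(X_n)$ is made by the functional delta method; see \citet{Reeds}, \citet{Gill} and \citet{VW}. \citet[Theorem 3.1]{GZ} proved its large deviation counterpart and applied it to the Wilcoxon statistic, the Kaplan--Meier estimator, quantiles, copulas, $M$-estimators and $L$-statistics. Later uses include \citet{Nyquist} on importance sampling, \citet{DGS} on realized volatility and \citet{PTT} on random projections and sections of $\ell_p$-balls.

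The theorem rests on a contraction principle for maps $f_n$ that change with $n$, namely the difference quotients of $\Phi$. For the classical principle and its approximate forms, see \citet[Lemma 2.1.4]{DS} and \citet[Section 4.2]{DZ}. For sequences of maps satisfying $f_n(x_n)\to f(x)$ when $x_n\to x$, see \citet{PW} and \citet{Arcones}. Extensions to discontinuous maps are given by \citet{Garcia} and \citet{Mariani}. Difference quotients have the further feature that their domains change with $n$. Gao and Zhao handled this by a five-step argument adapted from the extended continuous mapping theorem. They then treated the first-order error by a joint large deviation principle on a product space, followed by a second contraction.

Our aim is to prove their theorem, with unchanged hypotheses and conclusions, by an argument hardly longer than that for the classical contraction principle. We show that if an open set contains the image of a compact set $K$ under the derivative, then it eventually contains the images of a fixed neighborhood of $K$ under the difference quotients. Both large deviation bounds follow by inclusion of events. The assertion about the error is the case in which the limiting map is zero.

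The ingredients have clear antecedents. Uniformity over compact sets is the idea behind compact differentiability in \citet{Reeds} and \citet{Gill}. Enclosing a level set in an open set is the standard way to contract by a single map that is continuous only at points of finite rate [see the remarks on Theorem 4.2.1 in \citet{DZ}]. Closest to our lemma is a neighborhood property for one point and everywhere defined maps, which the last remark of \citet{GZ} attributes to Arcones. It is set aside there because a ball need not lie in the domain of $f_n$. What we add is a formulation for compact sets and varying domains, and the observation that this formulation suffices for the entire theorem.

Section~\ref{sec2} proves the inclusion and the resulting contraction principle. Section~\ref{sec3} deduces the delta method, and Section~\ref{sec4} compares the proof with earlier ones. The Appendix recovers the extended contraction principle of Gao and Zhao in its original form; it is not needed for the delta method.

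\section{A contraction principle for varying domains}\label{sec2}

We begin with notation. Let $(\XX,d)$ and $(\YY,\rho)$ be metric spaces. For $K\subset\XX$, let $K^\eps$ be the union of the open balls of radius $\eps$ with centers in $K$. In particular, $\varnothing^\eps=\varnothing$. We put $\inf\varnothing=\infty$ and $\log0=-\infty$.

Fix probability spaces $(\Omega_n,\mathcal F_n,P_n)$ and positive numbers $\lambda(n)\to\infty$. An arbitrary set $A\subset\Omega_n$ has outer probability $P_n^*(A)=\inf\{P_n(B);\,A\subset B\in\mathcal F_n\}$ and inner probability $P_{n*}(A)=1-P_n^*(\Omega_n\setminus A)$. For a sequence of sets $A_n\subset\Omega_n$, write
\[
\ell(A_n)=\liminf_{n\to\infty}\frac{\log P_{n*}(A_n)}{\lambda(n)},
\qquad
u(A_n)=\limsup_{n\to\infty}\frac{\log P_n^*(A_n)}{\lambda(n)}.
\]
If $A_n\subset B_n$ for all large $n$, then $\ell(A_n)\le\ell(B_n)$ and $u(A_n)\le u(B_n)$.

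A \emph{rate function} is a map $I:\XX\to[0,\infty]$ whose level sets $\{I\le L\}$, $L\in\mathbb R$, are compact. Maps $Z_n:\Omega_n\to\XX$, not necessarily measurable, satisfy the \emph{large deviation principle} (LDP) with speed $\lambda(n)$ and rate function $I$ if
\begin{align}
\ell(Z_n\in G)&\ge-\inf_G I &&\text{for open }G\subset\XX,\label{lower}\\
u(Z_n\in F)&\le-\inf_F I &&\text{for closed }F\subset\XX.\label{upper}
\end{align}
The speed is $\lambda(n)$ throughout.

In this section we are given a rate function $I$, sets $\DD_n\subset\XX$, and maps $f_n:\DD_n\to\YY$ and $f:E\to\YY$, where $E=\{I<\infty\}$. Define
\[
I_f(y)=\inf\{I(x);\ x\in E,\ f(x)=y\},\qquad y\in\YY.
\]
We use the following convergence condition, which is the one that Hadamard differentiability supplies directly.
\begin{itemize}
\item[(C)] If $n_1<n_2<\cdots$, $x_k\in\DD_{n_k}$ and $x_k\to x\in E$, then $f_{n_k}(x_k)\to f(x)$.
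\end{itemize}

\begin{lemma}\label{lem}
Assume \textup{(C)}. Let $K\subset E$ be compact and let $G\supset f(K)$ be open. Then there is an $\eps>0$ such that
\begin{equation}\label{incl}
f_n(\DD_n\cap K^\eps)\subset G\qquad\text{for all large }n.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise we can choose $n_1<n_2<\cdots$ and $x_k\in\DD_{n_k}\cap K^{1/k}$ with $f_{n_k}(x_k)\notin G$. Each $x_k$ is within $1/k$ of a point of the compact set $K$, so a subsequence converges to some $x\in K$. Along this subsequence, (C) gives $f_{n_k}(x_k)\to f(x)\in G$. This is impossible, since $G$ is open.
\end{proof}

\begin{theorem}[Contraction principle]\label{contr}
Let $Z_n:\Omega_n\to\DD_n$ satisfy the LDP in $\XX$ with rate function $I$. If $f$ is continuous and \textup{(C)} holds, then $f_n(Z_n)$ satisfies the LDP in $\YY$ with rate function $I_f$.
\end{theorem}

\begin{proof}
\textit{Step 1: level sets.} By the definition of an infimum,
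\[
\{I_f\le L\}=\bigcap_{L<M<\infty}f(\{I\le M\}).
\]
This is an intersection of compact subsets of a metric space, so it is compact.

\textit{Step 2: lower bound.} Let $G\subset\YY$ be open, and let $x\in E$ satisfy $f(x)\in G$. Take $\eps$ from Lemma~\ref{lem} with $K=\{x\}$. By \eqref{incl} and \eqref{lower},
\[
\ell\bigl(f_n(Z_n)\in G\bigr)\ge\ell(Z_n\in K^\eps)\ge-I(x).
\]
The supremum of the right side over all such $x$ is $-\inf_G I_f$.

\textit{Step 3: upper bound.} Let $F\subset\YY$ be closed, and let $L<\inf_F I_f$ be real. The compact set $K=\{I\le L\}$ is mapped by $f$ into the open set $G=\YY\setminus F$. Take $\eps$ from Lemma~\ref{lem}. The complement of $K^\eps$ is closed and $I>L$ on it, so by \eqref{incl} and \eqref{upper},
\[
u\bigl(f_n(Z_n)\in F\bigr)\le u(Z_n\notin K^\eps)\le-L.
\]
Let $L\uparrow\inf_F I_f$.
\end{proof}

\begin{remark}\label{meas}
In a nonseparable space, \eqref{lower} and \eqref{upper} are sometimes assumed only for sets in a smaller $\sigma$-field containing the open balls, as in Section 4 of \citet{GZ}. The proof covers this convention too. It applies the two bounds only to sets $K^\eps$, with $K$ compact, and to their complements. Such a $K^\eps$ is a countable union of open balls, because the centers may be restricted to a countable dense subset of $K$.
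\end{remark}

\section{The delta method}\label{sec3}

We first fix the notion of derivative, which is that of \citet{GZ}. Let $\XX$ and $\YY$ be metrizable topological vector spaces, with compatible metrics $d$ and $\rho$, and let $\DD_\Phi,\DD_0\subset\XX$. A map $\Phi:\DD_\Phi\to\YY$ is \emph{Hadamard differentiable at $\theta\in\DD_\Phi$ tangentially to $\DD_0$} if there is a continuous map $\Phi'_\theta:\DD_0\to\YY$ such that
\begin{equation}\label{had}
\frac{\Phi(\theta+t_kh_k)-\Phi(\theta)}{t_k}\longrightarrow\Phi'_\theta(h)
\end{equation}
whenever $t_k\to0+$, $h_k\in\XX$, $h_k\to h\in\DD_0$ and $\theta+t_kh_k\in\DD_\Phi$ for all $k$. The derivative may be nonlinear.

The following is Theorem 3.1 of \citet{GZ}.

\begin{theorem}[Delta method in large deviations]\label{delta}
Let $\Phi$ be Hadamard differentiable at $\theta$ tangentially to $\DD_0$. Consider maps $X_n:\Omega_n\to\DD_\Phi$ and positive numbers $r_n\to\infty$. Assume that $Z_n=r_n(X_n-\theta)$ satisfies the LDP with a rate function $I$ such that $\{I<\infty\}\subset\DD_0$.
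\begin{itemize}
\item[\textup{(i)}] The sequence $r_n(\Phi(X_n)-\Phi(\theta))$ satisfies the LDP with rate function
\[
I_{\Phi'_\theta}(y)=\inf\{I(x);\ x\in\DD_0,\ \Phi'_\theta(x)=y\}.
\]
\item[\textup{(ii)}] Assume also that $\Phi'_\theta$ is defined and continuous on all of $\XX$. Then
\[
R_n=r_n\bigl(\Phi(X_n)-\Phi(\theta)\bigr)-\Phi'_\theta(Z_n)
\]
satisfies the LDP with the rate function that is $0$ at the origin and $\infty$ elsewhere. Consequently, for every $\delta>0$,
\begin{equation}\label{rem}
\limsup_{n\to\infty}\frac1{\lambda(n)}\log P_n^*\bigl(\rho(R_n,0)\ge\delta\bigr)=-\infty.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
As in the usual delta method, set
\[
\DD_n=r_n(\DD_\Phi-\theta),\qquad
f_n(h)=r_n\bigl(\Phi(\theta+h/r_n)-\Phi(\theta)\bigr),\quad h\in\DD_n,
\]
and let $f$ be the restriction of $\Phi'_\theta$ to $E=\{I<\infty\}$. Then $f$ is continuous, and (C) is \eqref{had} with $t_k=1/r_{n_k}$. Since $Z_n$ takes values in $\DD_n$ and $f_n(Z_n)=r_n(\Phi(X_n)-\Phi(\theta))$, Theorem~\ref{contr} gives (i).

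For (ii), put $g_n=f_n-\Phi'_\theta$ on $\DD_n$, so that $R_n=g_n(Z_n)$. If $n_k$, $x_k$ and $x$ are as in (C), then
\[
g_{n_k}(x_k)\to\Phi'_\theta(x)-\Phi'_\theta(x)=0.
\]
Thus Theorem~\ref{contr} applies to $g_n$ with limit $g\equiv0$. The rate function $I_g$ is infinite away from the origin, and $I_g(0)=\inf_\XX I=0$ by \eqref{upper} with $F=\XX$. Finally, \eqref{rem} is the upper bound for the closed set $\{y;\ \rho(y,0)\ge\delta\}$.
\end{proof}

\begin{remark}
(1) The two bounds are transferred separately. The lower bound in (i) uses only \eqref{lower}, and does not need compact level sets. The upper bound in (i) and the estimate \eqref{rem} do not use \eqref{lower}.

(2) In (ii), the extended map $\Phi'_\theta:\XX\to\YY$ need only be continuous at each point of $\{I<\infty\}$.
\end{remark}

\section{Concluding remarks}\label{sec4}

The proof of Theorem~\ref{delta} consists of one extraction of a convergent subsequence, two inclusions of events and a formula for level sets. It quotes no result of large deviation theory.

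The main saving over \citet{GZ} is in the upper bound. Their argument starts from a closed set $F\subset\YY$ and forms the closures of the sets $\bigcup_{m\ge k}f_m^{-1}(F)$. It intersects these with neighborhoods of a compact set supplied by an exponential tightness estimate. The infimum of $I$ must then be followed through two limits, in the radius and in $k$, the second by means of a sequence of minimizers. Starting from a level set of $I$ removes all of this, because a single neighborhood serves for all large $n$.

There are two further savings. Subtracting the derivative before contracting removes the product space and the classical contraction principle. Working with (C) removes the approximation of points of $E$ from within $\DD_n$, the interlacing of sequences and the diagonal argument. A derivation from a principle for everywhere defined maps, such as those in \citet{PW} and \citet{Arcones}, would need both a proof of that principle and a suitable extension of $f_n$ beyond $\DD_n$. Here $f_n$ is never evaluated outside its domain.

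The remaining appeal to compactness cannot be dropped. Let $X_n$ be uniform on $[-1,1]$, and take $\theta=0$ and $r_n=\lambda(n)=n$. Then $nX_n$ satisfies \eqref{lower} and \eqref{upper} on $\mathbb R$ with $I\equiv0$, whose level set $\{I\le0\}$ is closed but not compact. For $\Phi(x)=x^2$ we have $\Phi'_0=0$, whereas $P_n(nX_n^2\ge1)=1-n^{-1/2}\to1$. Both conclusions of Theorem~\ref{delta} therefore fail.

\appendix
\section*{Appendix: The extended contraction principle of Gao and Zhao}
\setcounter{section}{1}
\setcounter{theorem}{0}

Theorem 2.1 of \citet{GZ} assumes convergence only along full sequences, and does not assume that $f$ is continuous. For completeness, we deduce it in the notation of Section~\ref{sec2}. Step 1 below is their argument, whose interlacing device comes from \citet[Theorem 1.11.1]{VW}. Step 2 uses Lemma~\ref{lem} in place of their diagonal argument.

\begin{theorem}[Extended contraction principle]
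Let $Z_n:\Omega_n\to\DD_n$ satisfy the LDP in $\XX$ with rate function $I$. Assume that $f_n(x_n)\to f(x)$ whenever $x_n\in\DD_n$ for all $n$ and $x_n\to x\in E$. Then $f_n(Z_n)$ satisfies the LDP with rate function $I_f$.
\end{theorem}

\begin{proof}
We check the two remaining hypotheses of Theorem~\ref{contr}.

\textit{Step 1: condition} (C). Let $x\in E$. By \eqref{lower}, each open ball about $x$ contains $Z_n$ with positive inner probability for all large $n$, and hence meets $\DD_n$ for all large $n$. The sets $\DD_n$ are nonempty, so we can choose $p_n(x)\in\DD_n$ with $p_n(x)\to x$. Given $n_k$ and $x_k\to x$ as in (C), replace the term $p_{n_k}(x)$ by $x_k$ for every $k$. The new sequence still converges to $x$, and the hypothesis yields $f_{n_k}(x_k)\to f(x)$.

\textit{Step 2: continuity of $f$.} Let $x\in E$ and $\delta>0$. Lemma~\ref{lem} does not require $f$ to be continuous. Apply it with $K=\{x\}$ and $G=\{y;\ \rho(y,f(x))<\delta\}$ to obtain $\eps$. If $x'\in E$ and $d(x',x)<\eps$, then $p_n(x')\in\DD_n\cap K^\eps$ for all large $n$. Therefore
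\[
\rho\bigl(f(x'),f(x)\bigr)=\lim_{n\to\infty}\rho\bigl(f_n(p_n(x')),f(x)\bigr)\le\delta.\qedhere
\]
\end{proof}

\end{document}
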